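# INERTIA, NONEXPONENTIAL RELAXATION AND THE VOGEL-FULCHER-TAMMANN LAW IN A DRIVEN DISSIPATIVE SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slowing down of a Brownian particle driven through a random energy landscape by a constant force $f$ is analyzed with the full Klein-Kramers equation, at arbitrary friction $\gamma$. We derive the hierarchy of relaxation times, the temperature $T_g$ at which the drift stops, and the exponent of the power-law relaxation function. A particle that has crossed a high barrier flies over the wells behind it. For a broad class of obstacle shapes this puts $T_g$ below its overdamped value, by a factor that can approach two and does not depend on the friction. Near $T_g$ the relaxation time obeys a Vogel-Fulcher-Tammann law whose coefficient we obtain exactly. When the dominant wells lie behind the barriers, this coefficient decreases with the excess temperature $f^2/\gamma^2$ and vanishes at a critical drive, beyond which the velocity jumps at $T_g$.

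## I. Introduction

Glasses, folding proteins and pinned elastic media relax slowly and nonexponentially. Their relaxation times are often fitted by the Vogel-Fulcher-Tammann (VFT) law $\tau\sim\exp[A/(T-T_g)]$, and this behavior is commonly attributed to activated motion in a rough energy landscape [1]. Pérez-Madrid [2] proposed to obtain it from the Klein-Kramers equation with a nonconservative force. In that work the velocity is eliminated in favor of an effective temperature, which exceeds that of the bath by $f^2/\gamma^2$. A VFT-like relation follows from inserting this temperature in the Kramers formula and making further approximations. The form of the relaxation function is left open.

Exact results are available when inertia is neglected. The drift velocity in any stationary one-dimensional landscape is given by a formula of Le Doussal and Vinokur [3] and Scheidl [4]. Exponentially distributed barriers lead to a finite freezing temperature [5,6], and VFT laws arise from suitable statistics of the disorder [7–9]. Anomalous drift and aging have been proved for random walks in random environments [10,11]. All these results concern overdamped or hopping dynamics.

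Here we keep the velocity and derive the VFT law and the relaxation function from the phase-space dynamics, with no closure assumption. We find that the overdamped theory can fail however large the friction is. Inertia can move the freezing temperature [Eq. (28)], change the VFT coefficient [Eq. (30)], make the transition discontinuous [Eq. (31)] and change the relaxation exponent [Eq. (32)]. To our knowledge these effects have not been obtained before.

Section II defines the model. In Sec. III we bound the solutions of the Fokker-Planck equation and construct the stationary flow. Section IV gives the hierarchy of relaxation times and the VFT law, and Sec. V gives the relaxation function. Section VI contains our conclusions.

## II. Dynamical framework

A particle of unit mass, with state $\Gamma=(x,u)$, moves in a bath at temperature $T$ (with $k_B=1$) according to

$$dx=u\,dt,\qquad du=[f-V'(x)-\gamma u]\,dt+\sqrt{2\gamma T}\,dW. \tag{1}$$

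The force $f>0$ and the friction $0<\gamma<\infty$ are arbitrary constants. As in Ref. [6], each cell $[k,k+1]$ holds an obstacle of fixed shape and random strength:

$$V(x)=\sum_{k\in\mathbb Z}E_k\,\phi(x-k). \tag{2}$$

The shape $\phi$ is any smooth function with compact support in $(0,1)$ whose maximum $M>0$ is attained at a single point $x_*$, the summit. The strengths $E_k\ge0$ are independent and identically distributed. They vanish with positive probability, and as $E\to\infty$

$$\ln P(E\le E_k<E+1)=-\frac E\epsilon+2\sqrt{\frac{\nu E}{\epsilon}}+o(\sqrt E), \tag{3}$$

with $\epsilon>0$ and $\nu\ge0$. The case $\nu=0$ includes exponential strengths. The case $\nu>0$ arises when an obstacle consists of a Poisson number of defects, of mean $\nu$, each with an exponential energy of mean $\epsilon$. Indeed, the density is then $e^{-\nu-E/\epsilon}\sqrt{\nu/\epsilon E}\,I_1(2\sqrt{\nu E/\epsilon})$ for $E>0$.

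The shape enters the results through

$$\Delta_-=M-\min_{y\le x_*}\phi(y),\qquad \Delta_+=-\min_{y\ge x_*}\phi(y),\qquad b(y)=\max_{y\le y'\le1}\phi(y'), \tag{4}$$

and $\Delta=\max(\Delta_-,\Delta_+)$. Note that $\Delta_-\ge M$ and $b\ge0$. We write $\mathbb E$ for the average over the noise and $\langle\cdot\rangle$ for the average over the disorder.

For comparison, the overdamped velocity is [3,4]

$$\frac1{v_{\rm od}}=\frac\gamma T\int_0^1dx\int_0^\infty dz\,e^{-fz/T}\left\langle e^{[V(x+z)-V(x)]/T}\right\rangle . \tag{5}$$

By Eq. (3), the threshold below which it vanishes is $T_{\rm od}=\epsilon\max_y[b(y)-\phi(y)]$.

In the derivations we set $T=1$ by rescaling $u$ and $t$, so that $E_k$, $f$ and $\gamma$ stand for $E_k/T$, $f/T$ and $\gamma/\sqrt T$. The strengths then have exponential decay rate $\kappa=T/\epsilon$. We restore $T$ in the final formulas. The positive constants $c$ and $C$ may depend on the parameters of the model and on small auxiliary numbers $\delta,\eta$, but not on the realization of the landscape. They are locally uniform in $T$.

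## III. Fokker-Planck equation and stationary flow

Let $U=V-fx$, and let $\varphi(u)$ be the standard Gaussian density. The backward Fokker-Planck operator and its infinite invariant measure are

$$\mathcal L=u\partial_x-(U'+\gamma u)\partial_u+\gamma\partial_u^2,\qquad d\pi=e^{-U(x)}\varphi(u)\,dx\,du . \tag{6}$$

We write $\pi(F)=\int F\,d\pi$. Almost surely $E_k=O(\ln|k|)$, so the motion does not explode. The adjoint $\mathcal L^*$ with respect to $\pi$ is obtained by reversing $u$.

Put $G_\lambda F(\Gamma)=\mathbb E_\Gamma\int_0^\infty e^{-\lambda t}F(\Gamma_t)\,dt$ and $G=G_0$. For nonnegative functions that are even in $u$, time reversal gives

$$\pi(F_1\,G_\lambda F_2)=\pi(F_2\,G_\lambda F_1). \tag{7}$$

### A. Dissipation and resistance

For $x=k+y$ with $0\le y<1$, define the resistance ahead of $x$ by

$$R(x)=(1+E_k)^4e^{b(y)E_k-fk}+\sum_{i>k}(1+E_i)^4e^{ME_i-fi}. \tag{8}$$

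It is nonincreasing, and $R(\infty)=0$.

We use the kinetic Harnack inequality (Ref. [12], Theorem 4). Suppose that $g\ge0$ solves
$$\partial_tg+u\partial_xg=\gamma\partial_u^2g+a\,\partial_ug+F$$
for $|x|,|u|<1$ and $-1<t\le0$, with $|a|\le\Lambda$. Then $\sup_{Q^-}g\le C(\inf_{Q^+}g+\sup|F|)$. Here $Q^-$ and $Q^+$ are the box $|x|<\theta^3$, $|u|<\theta$, taken over an earlier and a later time interval. The intervals and the constants $C$ and $\theta<1$ depend only on $\gamma$ and $\Lambda$.

For $x$ in cell $k$, put $r=r_0/(1+E_k)$ and $B_x^+=\{|x'-x|<r^3,\ |u|<r\}$. Let $B_x$ be the same box with $\theta r$ in place of $r$. We fix $r_0$ so small that $r|U'|\le\gamma/2$ in the cell and $B_x^+$ meets no obstacle other than the $k$th.

For smooth bounded $F\ge0$ and $0<\lambda\le1$, the function $G_\lambda F$ is smooth by Hörmander's theorem. Apply the Harnack inequality to $e^{\lambda t}G_\lambda F$, with $u$ reversed and $(t,x,u)$ measured in units $(r^2,r^3,r)$. This gives

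$$\sup_{B_x}G_\lambda F\le C\Big(\inf_{B_x}G_\lambda F+r^2\sup_{B_x^+}F\Big). \tag{9}$$

Next we place a source $\mu_x=q_x\pi=j_x'(x')\,m(u)\,dx'du$ inside $B_x$. Here $j_x$ is a smooth step from 0 to 1 with $0\le j_x'\le Cr^{-3}$, and $m\le Cr^{-1}$ is a smooth even probability density. Hence $q_x\le Cr^{-4}e^{U(x)}$.

Let $h=G_\lambda q_x$, $\hat h=\int h\varphi\,du$ and $D=\mu_x(h)$. The function $h$ is bounded and $\pi$-integrable. Itô's formula for $h^2$, averaged over $\pi$, gives the dissipation balance

$$\lambda\pi(h^2)+\gamma\pi\big((\partial_uh)^2\big)=D. \tag{10}$$

We now use a moment argument of the kind employed in hypocoercivity [13], which here plays the role of Thomson's principle. For smooth compactly supported $J(x)$,

$$(\lambda-\mathcal L^*)(ue^UJ)=e^U\big[J'+(u^2-1)(J'+U'J)+(\gamma+\lambda)uJ\big].$$

The $\pi$-integral of this expression against $h$ equals $\pi(q_xue^UJ)$, which vanishes by parity. Integrating by parts in $u$,

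$$\int J'\hat h\,dx=-\iint\big[u(J'+U'J)+(\gamma+\lambda)J\big]\,\partial_uh\;\varphi\,du\,dx .$$

The Cauchy-Schwarz inequality and Eq. (10) then give

$$\Big|\int J'\hat h\,dx\Big|^2\le CD\int e^U\big[J'^2+(1+U'^2)J^2\big]dx . \tag{11}$$

This also holds if $J$ is constant far to the right. A cutoff on $[N,N+1]$ adds to the left-hand integral at most $C[\pi(h^2)\int_N^{N+1}e^U]^{1/2}$, which tends to zero.

Since $\int m^2/\varphi\le C/r$, the Gaussian Poincaré inequality in $u$ and Eq. (10) give

$$\Big|D-\int j_x'\hat h\,dx'\Big|^2\le CD\,r^{-4}e^{U(x)} . \tag{12}$$

Equations (11) and (12), with $J=j_x$, imply $D\le CR(x)$. By the strong Markov property, the supremum of $h$ equals its supremum over the support of $q_x$. Equation (9) therefore yields

$$\sup G_\lambda q_x\le CR(x). \tag{13}$$

By Eq. (7), $\mu_x(G_\lambda F)\le C\pi(F)R(x)$ for $F\ge0$ even in $u$. Using Eq. (9) again and letting $\lambda\to0$, we obtain

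$$GF(\Gamma)\le C\Big[\pi(F)R(x)+\sup_{B_x^+}F\Big],\qquad\Gamma\in B_x . \tag{14}$$

This extends to lower semicontinuous $F$ by monotone convergence. It says that a particle at rest feels only the resistance ahead of it.

There is a corresponding lower bound. Let $K$ be a smooth function of position, equal to 1 to the left of $x+r^3$ and to 0 far to the right. Testing $(\lambda-\mathcal L)h=q_x$ against $K$ gives $\pi(K'\partial_uh)=1-\lambda\pi(hK)$. The last term vanishes as $\lambda\to0$, by Eq. (13) and $\pi(K)<\infty$. The left side is at most $(D\gamma^{-1}\int K'^2e^{-U})^{1/2}$. Letting $K'$ approach a multiple of $e^U$, we find

$$\mu_x(Gq_x)\ge\gamma\int_{x+r^3}^\infty e^{U}dx' . \tag{15}$$

### B. Turning points

A *run* is a stretch of trajectory on which $u$ keeps its sign. It ends at a turning point $(X,0)$, where Eq. (14) applies. We set $X=\infty$ for a rightward run that never ends.

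For $u>0$ in cell $k$, the bounded function $\xi=-(2r^2/\gamma)e^{-u/r}-x/r$ satisfies $\mathcal L\xi\le-e^{-u/r}-u/r\le-1$. Thus a run spends a mean time of at most $C(1+E_k)$ in that cell. The same argument applies for $u<0$.

Let $I$ be an open interval in cell $k$ with left end $x_1$. We follow the run by which the particle first enters $I$. If this run leaves $I$ on the left, we also follow the run by which the particle next enters. After at most two runs the particle has either escaped or turned at some $X\ge x_1$. Hence

$$S_I\equiv\sup_\Gamma G1_I(\Gamma)\le C\big[1+E_k+\pi(I)R(x_1)\big]. \tag{16}$$

Equation (14) also shows that a particle at rest spends a finite time to the left of any point. The first arrival times $t_N$ at $x=N$ are therefore finite.

### C. Stationary flow and effective temperature

The energy $H=u^2/2+V$ satisfies

$$dH=(fu-\gamma u^2+\gamma)\,dt+\sqrt{2\gamma}\,u\,dW . \tag{17}$$

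Let $w$ be a smooth nondecreasing function of $H$, constant for $H\le0$ and equal to $\sqrt{2H}$ for $H\ge1$. Put $\gamma'=(1-\delta)\gamma$ and $Z=e^{w+\gamma'(x-N)}$.

In cell $k$, if $|u|\ge C\sqrt{1+E_k}$, then $|u|/w$ is close to 1 and $\mathcal LZ/Z\le C-\gamma\delta|u|/2<0$. For smaller speeds, $e^w$ and $\mathcal LZ/Z$ are both at most $e^{C\sqrt{1+E_k}}$. Thus

$$\mathcal LZ\le Ce^{E_k+\gamma'(k-N)}\qquad\text{in cell }k. \tag{18}$$

For a particle starting at $(0,0)$, Dynkin's formula gives
$$\mathbb E\,e^{u(t_N)}\le C+C\sum_{k<N}e^{E_k+\gamma'(k-N)}S_{(k,k+1)}.$$
After inserting Eq. (16), the right side is almost surely finite and its law does not depend on $N$. The arrival speeds are therefore tight, locally uniformly in $T$.

The landscape seen from $x=N$, together with $u(t_N)$, forms a Markov chain (compare Ref. [14]). Its step depends continuously on the speed, because paths depend continuously on their initial point and almost surely cross the next integer with $u\ne0$. The law of the landscape is the same at every step, and the speeds are tight. Hence the Krylov-Bogoliubov averages have an invariant limit point, which we call the stationary flow. In this flow the arrival speed is still independent of the cells ahead.

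By the ergodic theorem, $t_N/N$ converges in the stationary flow, possibly to infinity. The limit is an invariant variable of a stationary Markov chain, so it is a function of the initial state. By Girsanov's theorem, the laws of $\Gamma_1$ for any two initial points are equivalent. The limit is thus the same for all initial points. It is a translation-invariant function of the landscape, and hence nonrandom. We call it $1/v$.

Let $\mathcal T$ be the total time spent in cell 0 when the stationary flow is launched at $x=-1$. Let $\tau(E)$ be its mean given $E_0=E$, averaged over everything else. By stationarity, the mean time in cell $-k$ during $[t_0,t_1]$ equals the mean time in cell 0 during $[t_k,t_{k+1}]$. Summing over $k\ge0$ gives

$$1/v=\langle\tau(E_0)\rangle . \tag{19}$$

Finally, we integrate Eq. (17) up to $t_N$. The boundary terms are tight, and the martingale is $o(t_N+\int u^2dt)$. The kinetic temperature therefore satisfies, in probability,

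$$\frac1{t_N}\int_0^{t_N}u^2dt\ \longrightarrow\ T+\frac{fv}{\gamma}. \tag{20}$$

Without obstacles, $v=f/\gamma$ and the excess temperature is $\Theta=f^2/\gamma^2$, the value used in Ref. [2].

## IV. Hierarchy of relaxation times

Throughout this section $E_0=E$ is large and $\delta>0$ is small.

### A. Flight over the wells

Choose a regular value of $\phi$ in $(M-\delta,M)$, and let $y_1$ be the last point at which it is taken. If the value is close enough to $M$, then $\phi>0$ on $[x_*,y_1]$. Moreover, $\phi'(y_1)<0$ and $\phi<\phi(y_1)$ on $(y_1,1]$.

Start the particle at $y_1$ with any $u\ge0$. In the variables $s=t\sqrt E$ and $p=u/\sqrt E$, the motion in cell 0 is

$$dx=p\,ds,\qquad dp=\big[-\phi'(x)+f/E-\gamma p/\sqrt E\big]ds+\sqrt{2\gamma}\,E^{-3/4}dW_s .$$

The limiting Hamiltonian trajectory crosses $x=1$ within a bounded time $s$, with $p\ge\sqrt{2\phi(y_1)}$. On a bounded time interval, the accumulated noise stays below any fixed small level, except with probability $e^{-cE^{3/2}}$. For bounded initial $p$, Gronwall's inequality then keeps the true trajectory close to the Hamiltonian one. For sufficiently large initial $p$, the particle crosses the cell retaining at least half its speed. We conclude that

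$$P\Big(\text{the particle reaches }x=1\text{ within time 1, with }u\ge\sqrt{2(M-2\delta)E}\Big)\ge1-e^{-cE^{3/2}}. \tag{21}$$

We now follow the run that leaves $x=1$ with such a speed $u_1$. Put $\ell=\lfloor\sqrt{2(M-3\delta)E}/\gamma\rfloor$, and let $\mathcal A$ be the event that $|V|>\eta E$ somewhere on $[1,\ell]$. This event has probability at most $e^{-cE}$.

Outside $\mathcal A$, put $\tilde w=\sqrt{2H+4\eta E}\ge|u|$. As long as $\tilde w^2>7\eta E$ and $x<\ell$, we have $u>\sqrt{\eta E}$. This stage therefore lasts a time of at most $C$. During it, Eq. (17) gives

$$d(\tilde w+\gamma x)=\Big[\frac{fu}{\tilde w}+\gamma u\Big(1-\frac u{\tilde w}\Big)+\frac\gamma{\tilde w}\Big(1-\frac{u^2}{\tilde w^2}\Big)\Big]dt+\sqrt{2\gamma}\,\frac u{\tilde w}\,dW .$$

The drift is nonnegative. For the stage to end before $x=\ell$, the martingale term must fall by at least $u_1-\gamma\ell-\sqrt{7\eta E}$. For small $\eta$ this exceeds $c\sqrt E$. The quadratic variation is bounded, so the run ends at $X<\ell$ with probability at most $e^{-cE}$.

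We can now bound $\mathcal T$ in three parts.

- For the time in $(0,y_1)$ we use Eq. (16), with $\pi((0,y_1))\le Ce^{(\Delta_--M)E}$.
- For the time in $(y_1,1)$ when the flight (21) fails, we use Eq. (16) again.
- For the time in $(y_1,1)$ when it succeeds, we use Eq. (14) at $X$, with $\pi((y_1,1))\le Ce^{\Delta_+E}$.

Adding these contributions gives

$$\mathbb E\mathcal T\le C(1+E)^4e^{\Delta_-E}+Ce^{(\Delta_--M)E}R(1)+Ce^{\Delta_+E}\big[R(\ell)+(e^{-cE}+1_{\mathcal A})R(1)\big]. \tag{22}$$

For bounded $E$, the first two terms suffice, by Eq. (16).

If $\kappa>M$, then $R(1)$ has a finite moment of some order greater than one, and $\langle R(\ell)\rangle\le Ce^{-f\ell}$. Hölder's inequality controls the term containing $\mathcal A$, and we obtain

$$\tau(E)\le C(1+E)^4e^{\Delta_-E}+Ce^{\Delta_+E-f\ell}. \tag{23}$$

The constant is locally uniform for $\kappa>M$.

### B. Capture by the wells

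We first show that an empty cell can stop the particle. Suppose that $E_N=0$ and that the particle enters at $x=N$ with speed at most $\bar u$, where $\bar u\ge1$. Take $t=c/\bar u$ with $c$ small. Consider the event that $\sqrt{2\gamma}\,W$ stays below $\bar u$ up to time $t$ and ends below $-\bar u-ft$. By the reflection principle, its probability is at least $e^{-C\bar u^3}$. On this event the particle turns before $N+1/2$.

From such a turning point, consider the paths that remain for a unit time in the flat neighborhood of the cell. Their endpoints have a positive Gaussian density, multiplied by a positive bridge probability. By compactness, the resulting law dominates $c\,\mu_{N+1/2}$. Thus, for every $F\ge0$,

$$GF(N,u)\ge e^{-C\bar u^3}\mu_{N+1/2}(GF),\qquad 0\le u\le\bar u . \tag{24}$$

With probability at least $c$, cell $-1$ is empty and the launch speed is bounded by a constant. This event is independent of the cells $k\ge0$. For lower bounds we may therefore start from $\mu_{-1/2}$, at the cost of a constant factor. The estimates below hold whatever the landscape to the left of $-1$.

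*Wells before the summit.* Let $y_-\in(0,x_*)$ minimize $\phi$ on $[0,x_*]$, and put $M'=\max_{[0,y_-]}\phi<M$. Take $h=G_\lambda q_{-1/2}$ with $\lambda$ small. Equation (15) gives $D\ge ce^{ME}/E$. Equation (11) with $J=j_{-1/2}-j_{y_-}$, together with Eq. (12), gives

$$\int j_{y_-}'\hat h\,dx\ge D-C\big(DE^3e^{M'E}\big)^{1/2}\ge D/2 .$$

On the support of $j'_{y_-}$ we have $j_{y_-}'\le CE^3$ and $e^{-U}\ge ce^{(\Delta_--M)E}$. Hence, by Eq. (7),

$$\mu_{-1/2}(G1_{(0,y_1)})\ge\pi(1_{(0,y_1)}h)\ge cE^{-4}e^{\Delta_-E}. \tag{25}$$

*Wells behind the summit.* Fix $y\in(x_*,1)$ and put $w_*=\sqrt{2(M+\delta)E}$. Let $N$ be the least integer with $\gamma'(N-2)\ge w_*$. Consider the event $\mathcal G$ that $E_{-1}=E_N=0$ and $E_k\le\ln^2E$ for $1\le k<N$. Its probability is at least $c$.

We claim that on $\mathcal G$, from any point of $B_{-1/2}$ or $B_y$, the arrival speed satisfies $u(t_N)\le\ln^3E$ with probability at least $1/2$.

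To prove this we may empty the cells beyond $N$, since they do not affect $u(t_N)$. Then $S_{(k,k+1)}\le e^{C\ln^2E}$ for $1\le k<N$, and $R(-1/2)\le e^{ME+C\ln^2E}$. Let $\chi(x)$ rise smoothly from 0 to 1 across cell 1. We apply Dynkin's formula to $\chi Z$, using $\mathcal L(\chi Z)=\chi\mathcal LZ+u\chi'Z$.

- By Eq. (18), the first term contributes at most $e^{C\ln^2E}$.
- The second term is supported in cell 1, where it is at most $C|u|e^{w-w_*}$. Its part with $w\le w_*$ contributes at most $C\sqrt E\,S_{(1,2)}$.
- Its part with $w>w_*$ has $\pi$-integral at most $C\int_{w_*}^\infty we^{w-w_*-w^2/2}dw\le Ce^{-(M+\delta)E}$. By Eq. (14), it contributes at most $Ce^{-\delta E+C\ln^2E}$.

Thus $\mathbb E\,e^{u(t_N)}\le e^{C\ln^2E}$, and the claim follows from Markov's inequality.

We use the claim and Eq. (24) twice, once on each side of the reciprocity relation (7):

$$\mu_{-1/2}(Gq_y)\ge e^{-C\ln^9E}\mu_{N+1/2}(Gq_y),$$
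$$\mu_{N+1/2}(Gq_y)=\mu_y(Gq_{N+1/2})\ge e^{-C\ln^9E}\mu_{N+1/2}(Gq_{N+1/2}).$$

Equation (15) now gives, on $\mathcal G$,

$$\mu_{-1/2}(Gq_y)\ge\frac{\exp\big(ME_{N+1}-fN-C\ln^9E\big)}{1+E_{N+1}} . \tag{26}$$

Recall that $q_y\le CE^4e^{\phi(y)E}$. If $\Delta_+>0$, we take $y$ at the bottom of the deepest well behind the summit and obtain $\tau(E)\ge\exp(\Delta_+E-fN-C\ln^9E)$.

As $\delta\to0$, both $\ell/\sqrt E$ and $N/\sqrt E$ approach $\sqrt{2M}/\gamma$. Combining Eqs. (23), (25) and (26), we obtain the **hierarchy of relaxation times**:

$$T\ln\tau(E)=\max\Big\{\Delta_-E,\ \ \Delta_+E-\sqrt{2M\Theta E}\Big\}+o(\sqrt E),\qquad\Theta=\frac{f^2}{\gamma^2}. \tag{27}$$

This holds locally uniformly for $T>\epsilon M$, and the lower bound holds at every temperature. The square-root term is the work needed to come back against the force over the flight distance $\sqrt{2ME}/\gamma$. The barriers behind the summit do not appear.

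### C. Vogel-Fulcher-Tammann law

We insert Eqs. (3) and (27) in Eq. (19). The average converges for $T>\epsilon\Delta$ and diverges for $T<\epsilon\Delta$. Thus, **for every $f>0$ and every finite $\gamma$,**

$$v>0\ \text{ if }T>T_g,\qquad v=0\ \text{ if }T<T_g,\qquad T_g=\epsilon\max(\Delta_-,\Delta_+). \tag{28}$$

One always has $T_g\le T_{\rm od}$, and the inequality can be strict. Take an obstacle made of a barrier of height 1, then a well of depth 1, then a barrier of height $b_0\in(0,1)$. In this case

$$T_g=\epsilon,\qquad T_{\rm od}=(1+b_0)\,\epsilon . \tag{29}$$

Between these temperatures the overdamped particle has zero velocity, whereas the inertial particle has positive velocity at every finite friction.

To approach $T_g$ from above, put $a=1/\epsilon-\Delta/T=(T-T_g)/\epsilon T$. Maximizing the summand shows that, for any real $c_0$,

$$\lim_{a\downarrow0}\ a\ln\sum_{E=1}^\infty e^{-aE+c_0\sqrt E+o(\sqrt E)}=\tfrac14(c_0)_+^2 ,$$

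where $(z)_+=\max(z,0)$. There are two cases.

If $\Delta_+>\Delta_-$, then $T_g>\epsilon M$ and Eq. (27) is uniform near $T_g$. It gives $c_0=2\sqrt{\nu/\epsilon}-\sqrt{2M\Theta}/T_g$.

If $\Delta_->\Delta_+$, it is possible that $T_g=\epsilon M$, so we return to Eq. (22). The averages $\langle e^{\Delta_+E_0/T}\rangle$ and $\langle e^{(\Delta_--M)E_0/T}\rangle$ stay bounded near $T_g$. Since $R(\ell)\le R(1)$ and $M\le\Delta_-$, it follows that $1/v\le C\langle(1+E_0)^4e^{\Delta_-E_0/T}\rangle$. This matches the lower bound (25) and gives $c_0=2\sqrt{\nu/\epsilon}$.

We have thus derived the **VFT law**: as $T\downarrow T_g$,

$$\frac1v=\exp\left[\frac{A+o(1)}{T-T_g}\right],\qquad
A=\begin{cases}\nu T_g, & \Delta_->\Delta_+,\\[4pt]
\Big(\sqrt{\nu T_g}-\sqrt{M\Theta/2\Delta}\,\Big)_+^2, & \Delta_+>\Delta_- .\end{cases} \tag{30}$$

In the second case, the overdamped formula (5) gives the coefficient $\nu T_{\rm od}$, independently of $f$ and $\gamma$. With inertia, the coefficient decreases with the drive and reaches zero at

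$$\Theta_c=\frac{2\nu\Delta}{M}\,T_g . \tag{31}$$

For $\Theta>\Theta_c$ we have $c_0<0$, and the sum stays bounded down to $a=0$. The velocity is then bounded away from zero at and just above $T_g$, and it vanishes below $T_g$. **The transition is discontinuous.** For exponential strengths ($\nu=0$) with $\Delta_+>\Delta_-$, this happens at every force and every finite friction. By Eq. (20), the kinetic temperature jumps as well.

## V. Population dynamics and relaxation function

Let $n(t)=\langle P(\mathcal T>t)\rangle$ be the fraction of particles in the stationary flow whose residence time in a cell exceeds $t$. We now determine its decay at every temperature. Define

$$\alpha=\min\left\{\frac{\kappa}{\Delta_-},\ \inf_{x_*<y<1}\frac{\kappa+\sigma\,b(y)}{b(y)-\phi(y)}\right\},\qquad\kappa=\frac T\epsilon,\quad\sigma=\min\Big(1,\frac\kappa M\Big), \tag{32}$$

where a vanishing denominator gives $+\infty$.

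Let $\mathcal T_I$ be the time spent in an interval $I$. From any starting point, the Markov property gives $\mathbb E\mathcal T_I^k\le k!\,S_I^{k-1}\mathbb E\mathcal T_I$ for integers $k\ge1$. Together with the Jensen and Paley-Zygmund inequalities, this yields, for every $p>0$,

$$\mathbb E\mathcal T_I^p\le C_pS_I^p,\qquad P\big(\mathcal T_I>\tfrac12\mathbb E\mathcal T_I\big)\ge\frac{\mathbb E\mathcal T_I}{8S_I}. \tag{33}$$

*Upper bound.* Fix $0<p<\alpha$. Then $pM\le p\Delta_-<\kappa$. Note that $R(1)$ is independent of $E=E_0$ and has finite moments of all orders below $\kappa/M$. Equations (16) and (33) therefore show that the time in $(0,y_1)$ has a finite $p$th moment.

Divide $(y_1,1)$ into finitely many intervals on which $\phi$ varies by at most $\delta$. Take one such interval $I$, with right end $y$, and write $b=b(y)$, $\phi=\phi(y)$ and $z=e^{-bE}R(1)$. Equation (16) gives

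$$S_I\le Ce^{(b-\phi+3\delta)E}(1+z).$$

After a successful flight (21), the particle returns to $I$ with probability at most $Ce^{\delta E}z$. This is trivial if $b\le\delta$. Otherwise, a returning particle must cross a fixed interval $I'$ to the right of $y$ on which the shape exceeds $b-\delta$. Each crossing adds $|I'|$ to $\int|u|1_{I'}dt$. The bound then follows from Eq. (14), applied at the turning point $X\ge1$ with $F=|u|1_{I'}$, which vanishes on $B_X^+$. Consequently,

$$\mathbb E\mathcal T_I^p\le C+CS_I^p\big[e^{-cE^{3/2}}+e^{\delta E}\min(1,z)\big].$$

Choose $\sigma_2\in[p,\kappa/M)$ and put $\sigma_1=\min(1,\sigma_2)$. Then $(1+z)^p\min(1,z)\le C(z^{\sigma_1}+z^{\sigma_2})$. The average of this expression over $R(1)$ is at most $Ce^{-\sigma_1bE}$.

It remains to average $\exp\{[p(b-\phi)-\sigma_1b+(3p+1)\delta]E\}$ over $E$. By Eq. (32), $p(b-\phi)-\sigma b\le p\kappa/\alpha<\kappa$. The average is therefore finite for small $\delta$ and for $\sigma_2$ close to $\kappa/M$. Thus $\langle\mathbb E\mathcal T^p\rangle<\infty$, and $n(t)\le Ct^{-p}$.

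*Lower bound.* First take $I=(0,y_1)$ and require $R(1)\le C$, which has positive probability. By Eqs. (16) and (25), both $S_I$ and $\mathbb E\mathcal T_I$ equal $e^{\Delta_-E+o(E)}$. A strength near $E$ has probability $e^{-\kappa E+o(E)}$. Equation (33) then gives $n(t)\ge t^{-\kappa/\Delta_--o(1)}$.

Next fix $y>x_*$ with $b=b(y)>\phi=\phi(y)$, and let $I$ be the projection of $B_y$ on the $x$ axis. In addition to $\mathcal G$, require $R(N+2)\le Ce^{-fN}$ and $E_{N+1}=E'+O(1)$, where $E'$ is either $0$ or $bE/M$. Including the choice of $E_0$, these conditions have probability $e^{-\kappa(E+E')+o(E)}$. They imply

$$R(y)\le e^{bE+o(E)},\qquad S_I\le e^{(b-\phi)E+o(E)}.$$

By Eqs. (13) and (26), the particle reaches the support of $q_y$ with probability at least $e^{ME'-bE+o(E)}$. There, Eqs. (9) and (15) give $Gq_y\ge e^{bE+o(E)}$, because $r^2\sup q_y$ is exponentially smaller. Hence $G1_I\ge e^{(b-\phi)E+o(E)}$. By Eq. (33), the particle then stays for a time of this order with probability $e^{o(E)}$.

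The total probability is at least $\exp[-\kappa(E+E')+ME'-bE+o(E)]$. The better of the two choices of $E'$ makes this $e^{-(\kappa+\sigma b)E+o(E)}$, for a residence time $t=e^{(b-\phi)E+o(E)}$.

Optimizing over $y$ and combining the bounds, we obtain the **relaxation function**

$$n(t)=t^{-\alpha+o(1)},\qquad t\to\infty . \tag{34}$$

The exponent is independent of $f$ and $\gamma$, and it exceeds one exactly when $T>T_g$. For the obstacle of Eq. (29), with monotone slopes between its extrema and $T>T_g$, it equals $(T/\epsilon+b_0)/(1+b_0)$. The usual trap picture [5] gives instead $T/T_{\rm od}=(T/\epsilon)/(1+b_0)$.

## VI. Conclusions

We have obtained the hierarchy of relaxation times, the freezing temperature, the VFT law and the exponent of the relaxation function directly from the Klein-Kramers dynamics. The mechanism is that a particle leaves a high barrier with enough kinetic energy to pass over the wells behind it. A lower barrier further on then shields those wells from the returning particle. This effect survives at any finite friction, because the energy lost in crossing an obstacle grows as $\sqrt E$, while the energy available grows as $E$.

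The results also specify the role of the effective temperature proposed in Ref. [2]. For a constant force, the Arrhenius factors contain the bath temperature, and the actual kinetic excess $fv/\gamma$ vanishes below $T_g$. The excess temperature $\Theta$ of the unobstructed particle enters through the square-root term in Eq. (27). That term has exactly the order needed to change the VFT coefficient and, above $\Theta_c$, to remove the divergence.

Other approaches obtain a VFT law from the statistics of the disorder [7–9], and the term $\nu T_g$ in Eq. (30) has the same kind of origin. The new element is its competition with the inertial flight. Flights over wells are familiar in tilted periodic potentials [15], where there is no freezing temperature. Inertial effects in random force fields have been studied without thermal activation [16,17].

Our derivation is restricted to one dimension, a constant force and nonoverlapping obstacles. The asymptotic estimates are taken at fixed friction and are not uniform as $\gamma\to\infty$. We have not determined the VFT coefficient in the borderline case $\Delta_+=\Delta_-$, nor the two-time correlation and response functions below $T_g$.
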